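\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{0,1\}^n}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}
\newtheorem{claim}{\sc Claim}
\newenvironment{pf}[1][]{\par\noindent\emph{Proof#1.} }{\hfill$\blacksquare$\par\medskip}

\title{The Optimal Precision of Rate-Distortion Shapes for Individual Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vereshchagin and Vit\'anyi proved that every admissible curve is within $O(\sqrt{n\log n})$ of the canonical rate-distortion function of some $n$-bit string, under mild conditions on the distortion measure. We determine the optimal error term. It is $\Theta(n^{1/3})$ for Hamming distortion, $\Theta(\sqrt n)$ for list distortion, and $O(\log n)$ for Euclidean distortion. For an arbitrary family of distortion balls with covering coefficient $\alpha_n$ it is $O(\sqrt{n\log(2\alpha_n)})$, and this is tight for coefficients ranging from constant to polynomial. Thus the original bound can be lowered for each of the three standard distortion measures, but not for the whole class to which it applies. Logarithmic precision fails for Hamming distortion even on a curve that can be computed from $n$.
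\end{abstract}

\section{Introduction}

A source word $x$ can be stored approximately by naming a set that contains it, such as a Hamming ball. The rate is the Kolmogorov complexity of the set, and the distortion is measured by the logarithm of its cardinality. The least rate at each distortion forms a curve $g_x$ that belongs to the individual word. Which curves occur? For words of length $n$, simple necessary conditions hold up to an error $O(\log n)$. They were known to be sufficient up to an error $O(\sqrt{n\log n})$. We find the true order of this second error.

Appendix~\ref{app.simplest} derives a lemma on simplest elements from a known covering result. Appendix~\ref{app.scheme} contains a construction in the Hamming cube. The theorems are proved in Appendix~\ref{app.proofs}.

\subsection{Related Work}

The bound $O(\sqrt{n\log n})$ is Theorem~1 of Vereshchagin and Vit\'anyi~\cite{VV10}. It is also the bound given in the surveys \cite{VS15,VS17}, and we know of no later improvement. For list distortion, \cite{VV04} realizes a curve $g$ with error $O(C(g)+\log n)$; see \cite[Theorem 2]{Mi15} for a formulation. This is better when $g$ is simple. Kozachinskiy and Vereshchagin~\cite{KV26} recently studied the maximal complexity in a Hamming ball around $x$, whereas our subject is the minimal one.

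Several ingredients of our proofs have earlier sources. The upper bound for arbitrary families is the algorithm of \cite{VV10} with tighter accounting. The lower bound for lists uses the standard models of \cite{GTV01,VV04}; the number of strings with a given curve is estimated in \cite{VS17}. The chain of binary symmetric channels in Appendix~\ref{app.scheme} comes from successive refinement~\cite{EC91}, and the estimate applied to it is a small-deviation bound of the kind proved by Mogul'skii~\cite{Mo74}. The same estimate produces the exponent $1/3$ for branching random walks~\cite{FZ10}. A list-decodable code is used in \cite{VS17} to realize one particular Hamming curve. Steering the complexity of prefixes by alternating random bits and padding is folklore.

\subsection{Results}

Theorem~\ref{th.general} gives the optimal error for arbitrary families in terms of the covering coefficient. Theorem~\ref{th.list} treats list distortion. Theorem~\ref{th.refine} shows that if a uniformly random string can be refined in many stages with small total loss, then every curve is realized with an error of the order of that loss, however complex the curve is. This settles Euclidean distortion. Theorem~\ref{th.hamming}, the main result, says that the optimal error for Hamming distortion is $\Theta(n^{1/3})$.

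\section{Preliminaries}

\subsection{Strings and Complexity}

Logarithms are binary. We write $C(x)$ and $C(x\mid y)$ for plain Kolmogorov complexity, and encode a finite set by the sorted list of its elements. We often use symmetry of information~\cite{LV}: for objects of complexity $n^{O(1)}$,
\[
C(x,y)=C(x)+C(y\mid x)+O(\log n).
\]
Constants in asymptotic notation may depend on the reference machine and on the distortion family, but not on $n$, the string, or the curve. Throughout, $n$ is sufficiently large.

\subsection{Shapes and Precision}

A \emph{distortion family} $\A$ is a collection of finite nonempty sets of strings, and $\A_n$ consists of its members that are contained in $\cube$. The \emph{canonical rate-distortion function} of $x\in\cube$ is
\[
g_x(l)=\min\{C(A): x\in A\in\A_n,\ \log|A|\le l\}.
\]
A \emph{shape} is a function $g$ on $\{0,\dots,n\}$ with $g(n)=0$ and $g(l-1)-g(l)\in\{0,1\}$ for $1\le l\le n$. The set of shapes is denoted by $G_n$.

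\begin{definition}\rm
A string $x\in\cube$ \emph{realizes $g$ within $\delta$} if $|g_x(l)-g(l)|\le\delta$ for $l=0,\dots,n$. The \emph{precision} $\eps_n(\A)$ is the least $\delta$ such that every $g\in G_n$ is realized within $\delta$ by some $x$.
\end{definition}

\section{Distortion Measures}

All families in this paper have the four properties introduced in \cite{VV10}.
\begin{enumerate}
\item $\cube\in\A$ for every $n$.
\item The strings in any one member of $\A$ have equal length.
\item $C(\A_n)=O(\log n)$.
\item For $A\in\A_n$ and every integer $1\le c\le|A|$, at most $\alpha_n|A|/c$ members of $\A_n$ of cardinality at most $c$ suffice to cover $A$. The least such $\alpha_n$, the \emph{covering coefficient}, is bounded by a polynomial in $n$.
\end{enumerate}
In our notation, Theorem~1 of \cite{VV10} says that every $g_x$ is within $O(\log n)$ of a shape, and that $\eps_n(\A)=O(\sqrt{n\log n})$. That paper considers three examples.

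\begin{example}\rm
The \emph{list family} $\mathcal L_n$ consists of all nonempty subsets of $\cube$. Its covering coefficient is at most 2.
\end{example}

\begin{example}\rm
The \emph{Euclidean family} $\mathcal E_n$ consists of all intervals of $\cube$ in the lexicographic order. Its covering coefficient is at most 2.
\end{example}

\begin{example}\rm
The \emph{Hamming family} $\mathcal H_n$ consists of all balls for the distance $d(x,y)=|\{i:x_i\ne y_i\}|$. Let $b_n(r)$ be the cardinality of a ball of radius $r$. Let $H$ be the binary entropy function and $\lambda(p)=H'(p)=\log\frac{1-p}p$. Then $\lambda'\le-5$ on $(0,1)$, and
\begin{equation}\label{eq.volume}
\log b_n(r)=nH(\min\{r/n,1/2\})+O(\log n).
\end{equation}
By \cite[Appendix E]{VV10}, a ball of radius $r$ can be covered by $n^{O(1)}b_n(r)/b_n(r')$ balls of radius $r'\le r$. (For $r>n/2$ one covers the whole cube.)
\end{example}

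\section{Shapes for Arbitrary Families}

\begin{theorem}\label{th.general}
{\rm (i)} Every family with Properties 1 through 4 satisfies
\[
\eps_n(\A)=O\bigl(\sqrt{n\log(2\alpha_n)}\bigr).
\]
{\rm (ii)} Let $a=a(n)$ be a computable integer function with $1\le a=O(\log n)$. There is a family with Properties 1 through 4 such that $\alpha_n\le4^a$ and $\eps_n(\A)=\Omega(\sqrt{an})$.
\end{theorem}

Taking $a=\lceil\log(n+1)\rceil$ shows that Properties 1 through 4 alone imply nothing better than $O(\sqrt{n\log n})$. The family in Item (ii) consists of affine subspaces, and the shape that it fails to realize has just three linear pieces. The family does arise from a distortion measure: take its members as destination words, with distortion $\log|A|$ if $x\in A$ and $\infty$ otherwise.

\begin{theorem}\label{th.list}
$\eps_n(\mathcal L)=\Theta(\sqrt n)$.
\end{theorem}

\begin{remark}\rm
So the term $C(g)$ cannot be dropped from the bound of \cite{VV04}. The precision $O(\log n)$ quoted for lists in \cite{VV10} has to be understood as a statement about simple shapes.
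\end{remark}

\section{Successive Refinement}

The proof of Theorem~\ref{th.general}(i) passes from large sets to small ones in stages, and loses a factor $2\alpha_n$ at every stage. The following notion charges only for the total loss.

\begin{definition}\rm
Let $\Delta\le\beta$ be positive integers with $\Delta\le n$. Put $N=\lfloor n/\Delta\rfloor$ and $l_i=n-i\Delta$. A \emph{refinement scheme} for $\A_n$ with \emph{step} $\Delta$ and \emph{loss} $\beta$ is a random sequence $B_1,\dots,B_N\in\A_n$ with rational probabilities, ending in a singleton $B_N=\{X\}$, such that always
\begin{align*}
&X\in B_i\quad\text{and}\quad |B_i|\le2^{l_i+\beta}&&(1\le i\le N),\\
&\Pr[X=x\mid B_1,\dots,B_i]\le2^{-l_i+\beta}&&(0\le i\le N,\ x\in\cube).
\end{align*}
\end{definition}

\begin{theorem}\label{th.refine}
Let $\log|\A_n|=n^{O(1)}$. If $\A_n$ has a refinement scheme with step $\Delta\ge3\lceil\log n\rceil$ and loss $\beta$, then $\eps_n(\A)=O(\beta)$.
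\end{theorem}

The error has no term for the complexity of the shape, although the values $g(l_i)$ may carry about $n/\Delta$ bits. In the proof these bits become part of the information in $x$, and take the place of as many random bits.

\begin{example}\rm
For Euclidean distortion let $X$ be uniform and $\beta=\Delta=3\lceil\log n\rceil$. For $i<N$ let $B_i$ be the interval of strings that share their first $i\Delta$ bits with $X$. Theorem~\ref{th.refine} gives
\[
\eps_n(\mathcal E)=O(\log n).
\]
No family does better, since $g(n)=0$, while $g_x(n)\ge C(n)-O(1)\ge\log n-O(1)$ for infinitely many $n$.
\end{example}

\section{Hamming Distortion}

\begin{theorem}\label{th.hamming}
$\eps_n(\mathcal H)=\Theta(n^{1/3})$. The lower bound is witnessed by a shape that is computable from $n$.
\end{theorem}

\begin{example}\rm
By \eqref{eq.volume}, for every $g\in G_n$ there is an $x\in\cube$ such that
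\[
\min\{C(y):d(x,y)\le r\}=g(\lceil nH(r/n)\rceil)+O(n^{1/3})
\]
for all $r\le n/2$ simultaneously. For some $g$, no string achieves error $o(n^{1/3})$.
\end{example}

\begin{remark}\rm
Informally, the exponent arises as follows. The distances from $x$ to successively better approximations fluctuate like a random walk with $n$ steps. Keeping the walk within $\delta$ of a prescribed curve costs about $n/\delta^2$ bits of randomness, and an error $\delta$ allows only about $\delta$ bits to be lost. The work in the lower bound is to show that no arrangement of the approximations avoids this cost.
\end{remark}

\appendix

\subsection{Simplest Elements}\label{app.simplest}

We use the following online covering result from the proof of Theorem~2 in \cite{VV10}. There is an algorithm that, given $n,k,m$ and presented one by one with fewer than $2^k$ subsets of $\cube$, marks $O(2^{k-m}k^2n)$ of them. After each of its moves, every string that lies in at least $2^m$ of the presented sets lies in a marked set. The next lemma is essentially that theorem with a condition added.

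\begin{lemma}\label{lem.simplest}
Let $w$ be empty or of length $n$. Suppose that one program of length $O(\log n)$ lists a set $\V(w,z)\subseteq\cube$ for every $z\in\cube$ and halts. Fix $z$, and let $v^*$ minimize $C(v^*\mid w)$ over $\V(w,z)$. Then every $v\in\V(w,z)$ satisfies
\[
C(v^*\mid w)\le C(v\mid w)-C(v\mid w,z)+O(\log n).
\]
In particular, $C(v^*\mid w,z)=O(\log n)$.
\end{lemma}

\begin{pf}
Let $k=C(v\mid w)+1$. Let $m$ be the integer part of the logarithm of the number of $v'\in\V(w,z)$ with $C(v'\mid w)<k$. These strings can be enumerated from $w,z$, so $C(v\mid w,z)\le m+O(\log n)$. Given $w$, enumerate all $v'\in\cube$ with $C(v'\mid w)<k$, and present the sets $\{z':v'\in\V(w,z')\}$ to the algorithm. Some marked set contains $z$. The corresponding $v'$ lies in $\V(w,z)$, and its index among the marked sets takes $k-m+O(\log n)$ bits. For the last assertion take $v=v^*$.
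\end{pf}

\subsection{A Refinement Scheme for Hamming Distortion}\label{app.scheme}

\begin{lemma}\label{lem.scheme}
$\mathcal H_n$ has a refinement scheme with step $\Delta=\lceil n^{1/3}\rceil$ and loss $O(\Delta)$.
\end{lemma}

\begin{pf}
For $1\le i<N$ choose a rational $p_i\in(0,\frac12)$ with $l_i-1\le nH(p_i)\le l_i$, and put $\lambda_i=\lambda(p_i)$ and $p_N=0$. The $p_i$ decrease, and $p_{N-1}\ge1/n$, so $\lambda_i\le\log n$. Let $Z_N=0^n$. For $i=N,\dots,2$ obtain $Z_{i-1}$ from $Z_i$ by flipping each bit independently with probability
\[
q_i=\frac{p_{i-1}-p_i}{1-2p_i}.
\]
Let $X$ be uniform and independent of the flips, and put $Y_i=X\oplus Z_i$. The bits of $Z_i$ are independent, each equal to 1 with probability $p_i$. Moreover, $Z_i$ is independent of $(Y_1,\dots,Y_i)$, because this tuple is determined by $Y_i$ and the flips that produce $Z_{i-1},\dots,Z_1$. Writing $\|z\|$ for the number of ones in $z$, we have for $i<N$
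\begin{equation}\label{eq.bernoulli}
\Pr[Z_i=z]=2^{-nH(p_i)-\lambda_i(\|z\|-np_i)}.
\end{equation}

Put $D_i=\lambda_i(\|Z_i\|-np_i)$ for $i<N$, and $D_N=0$. Let $T$ be the event that $|D_i|\le\Delta$ for all $i$. For $i<N$ let $B_i$ be the ball with center $Y_i$ and radius $\lfloor np_i+\Delta/\lambda_i\rfloor$, and let $B_N=\{X\}$. On $T$ we have $X\in B_i$. By \eqref{eq.bernoulli} and the uniformity of $X$, we have $|B_i|\le2^{l_i+\Delta}$ and
\begin{equation}\label{eq.minent}
\Pr[X=x\text{ and }T\mid Y_1,\dots,Y_i]\le2^{-l_i+\Delta+1}\qquad(0\le i<N).
\end{equation}

We show that $\Pr[T]\ge2^{-O(\Delta)}$. Let $\phi(s)=(\max\{0,1-s^2\})^2$. For all real $s$ and $|t|\le0.1$,
\begin{equation}\label{eq.phi}
\phi(s+t)\ge\phi(s)+\phi'(s)t-8t^2\phi(s).
\end{equation}
Indeed, if $|s|\ge0.7$ then $\phi$ is convex between $s$ and $s+t$. If $|s|<0.7$ then $\phi(s)>1/4$, and $\phi''\ge-4$ on that segment.

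Considering the flips one coordinate at a time gives
\[
D_{i-1}=\kappa_iD_i+\xi_1+\dots+\xi_n,
\]
where $\kappa_N=0$ and $\kappa_i=(1-2q_i)\lambda_{i-1}/\lambda_i\in[0,1]$ for $i<N$. Given $Z_N,\dots,Z_i$, the $\xi_h$ are independent and have mean zero. They have variance at most $\lambda_{i-1}^2q_i$ and absolute value at most $\lambda_{i-1}\le\Delta/10$. Since $\phi(\kappa_is)\ge\phi(s)$, applying \eqref{eq.phi} $n$ times yields
\[
\mathbf E[\phi(D_{i-1}/\Delta)\mid Z_N,\dots,Z_i]\ge(1-8\lambda_{i-1}^2q_i/\Delta^2)^n\,\phi(D_i/\Delta).
\]
The function $\phi$ vanishes outside $[-1,1]$, is at most 1, and has $\phi(0)=1$. Iterating, we obtain
\[
\Pr[T]\ge\exp\Bigl(-\frac{16n}{\Delta^2}\sum_{i=2}^N\lambda_{i-1}^2q_i\Bigr)
\ge\exp\Bigl(-\frac{16n}{\Delta^2}\int_0^{1/2}\frac{\lambda(p)^2}{1-2p}\,dp\Bigr)=2^{-O(\Delta)},
\]
because the integral is finite.

It remains to condition on $T$ without spoiling \eqref{eq.minent}. Regard $T$ as a set of values of $(Y_1,\dots,Y_N)$, and fix $\theta=\Pr[T]/(2N)$. As long as some value $\eta$ of some $(Y_1,\dots,Y_i)$, $0\le i<N$, gives the current set a conditional probability in $(0,\theta)$, delete all sequences that extend $\eta$. Each $\eta$ is treated at most once and costs less than $\theta\Pr[\eta]$. The total cost is at most $N\theta$, so a nonempty set $T'$ remains.

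Under the distribution conditioned on $T'$, \eqref{eq.minent} gives
\[
\Pr[X=x\mid Y_1,\dots,Y_i]\le2^{-l_i+\Delta+1}/\theta\qquad(0\le i<N).
\]
Since $B_1,\dots,B_i$ are functions of $Y_1,\dots,Y_i$, the same bound holds given $B_1,\dots,B_i$. The condition for $i=N$ is trivial, as $l_N<\Delta$. The loss is $\lceil\Delta+1+\log(1/\theta)\rceil=O(\Delta)$.
\end{pf}

\subsection{Proofs of the Theorems}\label{app.proofs}

\begin{pf}[ of Theorem~\ref{th.general}(i)]
Put
\[
\alpha=\lceil\alpha_n\rceil,\quad \Delta=\bigl\lceil\sqrt{n\log(2\alpha)}\,\bigr\rceil,\quad N=\lceil n/\Delta\rceil,\quad l_i=\max\{n-i\Delta,0\}.
\]
Round $g(l_i)$ down to a multiple $f_i$ of $\Delta$. Then $f_0=0$ and $f_i-f_{i-1}\in\{0,\Delta\}$, so $N$ bits describe all the $f_i$. Let $\beta$ be the least integer with $2^\beta\ge(N+1)2^{\Delta+2}(2\alpha)^N$. Both $N$ and $\beta$ are $O(\Delta)$.

Call $F\in\A_n$ \emph{$i$-forbidden} if $|F|\le2^{l_i}$ and $C(F)<f_i-\beta$. Put $\theta_i=2^{l_i-1}(2\alpha)^{-i}$. For $j\ge i$ we have $f_j+l_j\le f_i+l_i+\Delta$. Hence the $j$-forbidden sets with $j\ge i$ contain altogether at most
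\begin{equation}\label{eq.forb}
(N+1)2^{f_i+l_i+\Delta-\beta}\le2^{f_i}\theta_i/2
\end{equation}
strings.

Enumerate the forbidden sets while maintaining $B_0=\cube$ and $B_1,\dots,B_N\in\A_n$ with $|B_i|\le2^{l_i}$. Let $U_i$ consist of the strings in $B_0\cap\dots\cap B_i$ that lie in no forbidden set found so far. The invariant is $|U_i|\ge\theta_i$ for all $i$. By \eqref{eq.forb} it never fails for $i=0$.

To \emph{choose} $B_i$, cover $B_{i-1}$ by at most $\alpha2^{l_{i-1}-l_i}$ members of $\A_n$ of cardinality at most $2^{l_i}$, and take one that contains the largest part of $U_{i-1}$. This makes $|U_i|\ge2\theta_i$. At the start choose $B_1,\dots,B_N$ in turn. Whenever the invariant is violated, with least violated index $i$, say that $i$ \emph{fails}, and choose $B_i,\dots,B_N$ anew.

Between a failure of $i$ and the preceding choice of $B_i$, more than $\theta_i$ strings have been newly forbidden. In at most $N2^{f_i-\beta}\le2^{f_i}/2$ of these periods a $j$-forbidden set with $j<i$ is found. By \eqref{eq.forb}, there are at most $2^{f_i}/2$ other periods. So $i$ fails at most $2^{f_i}$ times, and $B_i$ is chosen at most $(N+1)2^{f_i}$ times. The final $B_i$ is determined by that number of choices and the inputs of the algorithm. Thus $C(B_i)\le f_i+N+O(\log n)$.

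Any $x$ in the final $U_N$ satisfies $f_i-\beta\le g_x(l_i)\le f_i+O(\Delta)$ for all $i$. Since $g_x$ is nonincreasing and $g$ changes by at most $\Delta$ between adjacent $l_i$, the string $x$ realizes $g$ within $O(\Delta)$.
\end{pf}

\begin{pf}[ of Theorem~\ref{th.general}(ii)]
We build a tree of linear systems in which every step down forgets $a$ equations. Realizing a certain shape will require many steps, and hence too many forgotten equations.

\emph{The family.} Identify $\cube$ with $\mathbb F_2^n$ and put $M=\lfloor n/(8a)\rfloor$. A \emph{block} is a list of $a$ linear forms. Split the first $aM$ coordinate forms into blocks $E_1,\dots,E_M$. The nodes of the tree are the $2^M$ integer sequences
\[
\sigma=(s_0,\dots,s_h),\qquad M=s_0<s_1<\dots<s_h\le2M,
\]
ordered by extension. Write $h(\sigma)=h$ and $s(\sigma)=s_h$. Attach $s_h-s_{h-1}+1$ blocks to each node other than the root. The \emph{system} of $\sigma$ consists of the blocks attached along the path from the root to $\sigma$, together with $E_{h(\sigma)+1},\dots,E_M$. It has $s(\sigma)$ blocks.

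We require that for any two nodes, the forms in $E_1,\dots,E_M$ and in the blocks attached along the union of their paths are linearly independent. These are at most $5aM$ forms. Random blocks therefore violate the requirement with probability at most $4^M2^{5aM-n}<1$. Take the first choice that satisfies it.

The family $\A_n$ contains sets of three types:
\begin{enumerate}
\item the sets obtained by fixing the values of all forms in the system of a node;
\item the sets obtained by fixing the values of $E_1,\dots,E_s$, for $0\le s<M$;
\item all affine subspaces of codimension greater than $2aM$.
\end{enumerate}
Properties 1 through 3 are clear. For Property 4, let $A\in\A_n$ have codimension $j$, let $1\le c\le|A|$, and put $j'=n-\lfloor\log c\rfloor$. Then $2^{j'-j}\le2|A|/c$. If $j'=j$, then $A$ covers itself. If $j'>2aM$, split $A$ into $2^{j'-j}$ sets of type 3.

Otherwise put $s=\lceil j'/a\rceil$. Some system of type 1 or 2 has $s$ blocks and includes all but at most one of the blocks defining $A$. For $A$ of type 1, append $s$ to its node. For $A$ of type 2, use $E_1,\dots,E_s$ if $s\le M$, and the node $(M,s)$ if $s>M$. The set $A$ meets at most $2^{as-j+a}\le4^a|A|/c$ of the sets defined by this system. So $\alpha_n\le4^a$.

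\emph{The shape.} Put $m=\lfloor3aM/2\rfloor$ and $g(n-j)=f(j)$, where
\[
f(j)=\begin{cases}0,&j\le aM,\\ \lfloor(j-aM)/2\rfloor,&aM\le j\le m,\\ f(m)+j-m,&j\ge m.\end{cases}
\]
Suppose that $x$ realizes $g$ within $\delta$, where $\log n\le\delta\le aM/20$. It suffices to prove that $\delta=\Omega(\sqrt{an})$.

For a node $\tau$, let $A_\tau$ be the set defined by its system that contains $x$. Let $aM\le j\le m$. A set attaining $g_x(n-j)$ has codimension $j'\ge j$ with $f(j')\le f(j)+2\delta$. Hence $j'\le j+4\delta+1\le2aM$, and the set has type 1. Write it as $A_{\tau_j}$ with the first possible node $\tau_j$, so that $C(\tau_j\mid A_{\tau_j})=O(\log n)$. Put $\sigma=\tau_m$. From $C(x)\ge f(n)-O(\delta)$ and $C(A_\sigma)\le f(m)+\delta$ we get
\begin{equation}\label{eq.typical}
C(x\mid A_\sigma)\ge\log|A_\sigma|-O(\delta).
\end{equation}

Fix $j$, write $\tau=\tau_j$, and let $\pi$ be the longest common prefix of $\tau$ and $\sigma$. Let $z$ consist of $\pi$ and the values at $x$ of the blocks on the path to $\pi$ and of $E_{h(\tau)+1},\dots,E_M$. Put
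\[
t_1=s(\tau)-s(\pi)+h(\tau)-h(\pi),\qquad t_2=\max\{0,h(\sigma)-h(\tau)\}.
\]
The system of $\tau$ has $t_1$ attached blocks and $t_2$ blocks $E_i$ that are absent from the system of $\sigma$. By independence, $A_\sigma\cap A_\tau$ has codimension $a(t_1+t_2)$ in $A_\sigma$. Also $C(z\mid A_\sigma)\le at_2+O(\log n)$.

Given $A_\sigma$, describe $x$ by giving $z$, then $A_\tau$, then the index of $x$ in the intersection. Comparing with \eqref{eq.typical} shows that $C(A_\tau\mid z)\ge at_1-O(\delta)$. Since $C(z\mid A_\tau)=O(\log n)$, symmetry of information gives $C(z)\le C(A_\tau)-at_1+O(\delta)$. The set $A_\pi$ is determined by $z$ and the values of $h(\tau)-h(\pi)$ further blocks. With $D=a(s(\tau)-s(\pi))\ge0$, it follows that
\[
f(j)-D/2-O(\delta)\le f(as(\pi))-\delta\le C(A_\pi)\le f(j)-D+O(\delta).
\]
Therefore $D=O(\delta)$.

We have shown that for every $j\in[aM,m]$ the node $\sigma$ has a prefix $\pi$ with $as(\pi)=j+O(\delta)$ and $C(A_\pi)\le f(j)+O(\delta)$. Let $\pi_0$ be the prefix obtained for $j=aM$. Then $C(A_{\pi_0})=O(\delta)$. As $j$ ranges over an interval of length $\Omega(n)$,
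\[
t:=h(\sigma)-h(\pi_0)\ge\Omega(n/\delta)-O(1).
\]
The intersection $A_{\pi_0}\cap A_\sigma$ has codimension $at$ in $A_\sigma$, so \eqref{eq.typical} forces $at=O(\delta)$. Hence $an/\delta=O(\delta)$.
\end{pf}

\begin{pf}[ of Theorem~\ref{th.list}]
The upper bound is Theorem~\ref{th.general}(i). For the lower bound let $\delta=\eps_n(\mathcal L)$ and $l=2\delta+\lceil c\log n\rceil$, with $c$ a large constant. We may assume that $l\le n/2$.

Suppose that $x$ realizes within $\delta$ a shape that is constant on $[0,l]$, and let $k=C(x)$. Then $g_x(l)\ge k-2\delta-O(1)$. Enumerate the $n$-bit strings of complexity at most $k$, and cut the enumeration into consecutive groups of $2^l$ strings. A complete group has complexity at most $k-l+O(\log n)$. For large $c$, the string $x$ must therefore lie in the last, incomplete group. Summing over $k$, there are only $O(n2^l)$ such strings.

Now select $t=\lfloor(n-l)/(2\delta+1)\rfloor$ nonoverlapping intervals of length $2\delta+1$ in $[l,n]$. Consider the $2^t$ shapes that have slope $0$ or $-1$ on each of them and slope $0$ elsewhere. Any two of these shapes differ somewhere by more than $2\delta$, so they need distinct strings. Hence $t\le l+O(\log n)$, which gives $\delta=\Omega(\sqrt n)$.
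\end{pf}

\begin{pf}[ of Theorem~\ref{th.refine}]
We construct one tree code that serves all shapes. We then choose a branch whose prefixes have the prescribed complexities, and show that no member of $\A_n$ describes its leaf much better than those prefixes do.

We may assume that $\beta\le n$. Take the first scheme found by exhaustive search from $\A_n,\Delta,\beta$. It has complexity $O(\log n)$. Put $\mu=\lceil\log n\rceil$.

\emph{The code.} Let $\Sigma=\{0,1\}^\Delta\cup\{*\}$. Call the symbols other than $*$ \emph{blocks}. Label each node $u\in\Sigma^i$, $1\le i\le N$, independently at random, using the conditional distribution of $B_i$ given that $B_1,\dots,B_{i-1}$ are the labels of its ancestors. For $A\in\A_n$ let $M_A(u)$ be the probability, in the scheme, that $X\in A$ given the labels along $u$. This is a martingale along every branch.

A \emph{weighting} $w$ is a sequence of functions $w_1,\dots,w_N$ on $\Sigma$, each of one of four kinds:
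\begin{itemize}
\item[(a)] the indicator of a single symbol;
\item[(b)] $2^{-\Delta}$ on blocks and $0$ on $*$;
\item[(c)] $2^{-\Delta}$ on blocks and $2^{-\mu}$ on $*$;
\item[(d)] $2^{-\Delta-\mu}$ on blocks and $1$ on $*$.
\end{itemize}
There are $2^{O(n)}$ weightings, and each $w_i$ has sum at most $1+1/n$. Put
\[
w(u)=\prod_{i\le|u|}w_i(u_i),\qquad Z(u)=w(u)M_A(u),\qquad Q(u)=\frac{Z(u)}{\max_{v\preceq u}Z(v)},
\]
where $v$ ranges over the prefixes of $u$, and $0/0=0$.

\begin{claim}\label{cl.code}\rm
Some labeling satisfies $\sum_uQ(u)\le n^{O(1)}$ for all $A$ and all $w$.
\end{claim}

\begin{pf}
Fix $A$, $w$ and an integer $t\ge1$. Let $T$ consist of the root and all prefixes of fewer than $t$ given nodes, and condition on the labels in $T$. Let $v$ be the longest prefix of $u$ in $T$. If $Z(v)=0$ then $Q(u)=0$. Otherwise $Q(u)\le Z(u)/Z(v)$, whose conditional expectation is $w(u)/w(v)$. For fixed $v$, these ratios sum to at most $(N+1)(1+1/n)^N\le3(N+1)$. So the conditional expectation of $\sum_uQ(u)$ is at most
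\[
\Gamma=3(N+1)(tN+1).
\]
The values of $Q$ on $T$ depend only on the labels in $T$. Expanding the power and summing out one factor at a time therefore gives $\mathbf E\bigl[(\sum_uQ(u))^t\bigr]\le\Gamma^t$. By Markov's inequality, the sum exceeds $2\Gamma$ with probability at most $2^{-t}$. Choose $t=n^{O(1)}$ so that $2^t$ exceeds the number of pairs $(A,w)$.
\end{pf}

Fix the first such labeling. It has complexity $O(\log n)$. At most $2^sn^{O(1)}$ nodes have $Q(u)\ge2^{-s}$, so
\begin{equation}\label{eq.code}
C(u\mid A,w)\le-\log Q(u)+O(\log n).
\end{equation}

\emph{The branch.} Given $g$, we define a pattern $P\in\{0,1\}^N$, in which 1 stands for a block and 0 for a star. Let $F(i,j)=\Delta(P_{i+1}+\dots+P_j)$ and $h_i=F(0,i)+C(P_{\le i})$. Set $P_i=1$ exactly when $h_{i-1}<g(l_i)$. We claim that $h_i=g(l_i)+O(\Delta)$. If $i'\le i$ is the last position with $P_{i'}=1$, then
\[
h_i\le h_{i'-1}+\Delta+O(\log n)\le g(l_i)+O(\Delta).
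\]
If $i'\le i$ is the last position with $P_{i'}=0$, then
\[
h_i\ge h_{i'-1}+(i-i')\Delta-O(\log n)\ge g(l_i)-O(\log n).
\]
In either case the bound is immediate when there is no such position.

Choose $u\in\Sigma^N$ with pattern $P$ and $C(u\mid P)\ge F(0,N)$. Then $C(u_{\le i}\mid P)\ge F(0,i)-O(\log n)$, and
\begin{equation}\label{eq.random}
C(u\mid u_{\le i},P)\ge F(i,N)-O(\log n).
\end{equation}
By symmetry of information, $C(u_{\le i})=h_i+O(\log n)=g(l_i)+O(\Delta)$. Let $\{x\}$ be the label of $u$. The labels along $u$ show that
\begin{equation}\label{eq.upper}
g_x(l_i+\beta)\le g(l_i)+O(\Delta)\quad(1\le i\le N),\qquad g_x(0)\le g(l_N)+O(\Delta).
\end{equation}

\emph{No better set exists.} Let $x\in A\in\A_n$ and $|A|\le2^{l_m}$. We prove that
\begin{equation}\label{eq.lower}
C(A)\ge C(u_{\le m})-\beta-O(\log n).
\end{equation}
Together with \eqref{eq.upper} and the monotonicity of $g_x$, this gives the theorem.

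Put $I_j=\log M_A(u_{\le j})$. These numbers are finite, $I_N=0$, and by the definition of a scheme
\[
I_j\le\min\{0,(j-m)\Delta+\beta\}.
\]
Let $w$ have kind (c) in the first $m$ positions and kind (d) afterwards. Put $E_j=-\log w(u_{\le j})$, and choose $j$ to maximize $I_j-E_j$. Then $Q(u_{\le j})=1$, so $C(u_{\le j}\mid A)=O(\log n)$ by \eqref{eq.code}. Hence
\begin{equation}\label{eq.split}
C(A)\ge C(u_{\le j})+C(A\mid u_{\le j})-O(\log n).
\end{equation}
If $j\ge m$, this proves \eqref{eq.lower}. So let $j<m$.

Consider a second weighting. In positions $i\le j$ it is the indicator of $u_i$. In later positions it has kind (b) if $P_i=1$, and is the indicator of $*$ if $P_i=0$. It is computable from $u_{\le j}$ and $P$. The choice of $j$ implies $I_i\le I_j$ for $i\le j$. So for this weighting the maximum of $Z$ along $u$ is attained at some position $j'\ge j$. By \eqref{eq.code},
\[
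C(u\mid A,u_{\le j},P)\le F(j,N)-F(j,j')+I_{j'}+O(\log n).
\]
Comparing with \eqref{eq.random}, we get
\begin{equation}\label{eq.cond}
C(A\mid u_{\le j})\ge F(j,j')-I_{j'}-O(\log n).
\end{equation}

Let $a$ be the number of stars in positions $j+1,\dots,m$. Then $E_m-E_j=(m-j-a)\Delta+a\mu$. Listing the blocks and the positions of the stars shows that
\[
C(u_{\le m}\mid u_{\le j})\le E_m-E_j+O(\log n).
\]
In view of \eqref{eq.split} and \eqref{eq.cond}, it remains to check that
\begin{equation}\label{eq.slack}
F(j,j')-I_{j'}\ge E_m-E_j-\beta.
\end{equation}
The choice of $j$ and the bound on $I_j$ give
\[
-I_{j'}\ge(m-j)\Delta-\beta-(E_{j'}-E_j).
\]
If $j'\le m$, then $E_{j'}-E_j\le F(j,j')+a\mu$, and \eqref{eq.slack} follows from $\Delta\ge2\mu$. If $j'>m$, let $s$ be the number of blocks in positions $m+1,\dots,j'$. Since $\Delta\ge3\mu$,
\[
-I_{j'}\ge a(\Delta-\mu)-s(\Delta+\mu)-\beta\ge2(a\mu-s\Delta)-\beta.
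\]
Averaging with $-I_{j'}\ge0$ gives $-I_{j'}\ge a\mu-s\Delta-\beta$. Adding $F(j,j')=(m-j-a+s)\Delta$ proves \eqref{eq.slack}.
\end{pf}

\begin{pf}[ of Theorem~\ref{th.hamming}]
The upper bound follows from Theorem~\ref{th.refine} and Lemma~\ref{lem.scheme}, since $|\mathcal H_n|\le(n+1)2^n$.

For the lower bound we use a staircase whose steps grow in height. We show that the optimal centers at its corners can all be recovered approximately from the last one. Their distances to $x$ then impose many constraints on a part of $x$ that the shape requires to be random.

\emph{The staircase.} Let $K$ be a sufficiently large integer constant, and let $n$ be large in terms of $K$. Put
\begin{gather*}
\delta=\lfloor n^{1/3}/K^2\rfloor,\qquad k=K\delta,\qquad L=\lfloor n/(200k)\rfloor,\\
r_j=\lfloor n/100\rfloor-jL,\qquad p_j=r_j/n,\qquad l_j=\lceil\log b_n(r_j)\rceil\qquad(0\le j\le k),\\
R_j=K\delta(k+j),\qquad f_j=R_1+\dots+R_j\qquad(1\le j\le k+1),
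\end{gather*}
with $f_0=0$ and $R=R_{k+1}$. Then $0.004\le p_j\le0.01$ and $6<\lambda(p_j)<8$. Also
\[
L\ge K^5\delta^2/201,\qquad R\le3K^2\delta^2\le L/1000,\qquad \delta=o(L),\qquad\log n=o(\delta).
\]
By \eqref{eq.volume}, $l_j-l_{j+1}>R$. So the following defines a shape:
\[
g(l)=\begin{cases}0,&l\ge l_0,\\ f_j+\min\{l_j-l,R_{j+1}\},&l_{j+1}\le l\le l_j,\ \ 0\le j<k,\\ f_k+l_k-l,&l\le l_k.\end{cases}
\]
Suppose that $x$ realizes $g$ within $\delta/2$. We derive a contradiction.

For the radii in question, a ball and its center have the same complexity up to $O(\log n)$. Since $b_n(r_j+1)\ge2b_n(r_j)$, there are strings $y_0,\dots,y_k$ with
\[
C(y_j)\le f_j+\delta,\qquad d(y_j,x)\le r_j.
\]
By \eqref{eq.volume} and the concavity of $H$, for every string $v$, every $j\le k$ and every integer $s\ge0$,
\begin{equation}\label{eq.slope}
d(v,x)\le r_j-s\ \Longrightarrow\ C(v)\ge f_j+\min\{s\lambda(p_j),R_{j+1}\}-\delta.
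\end{equation}
In particular $d(y_j,x)\ge r_j-\delta$, and
\begin{align}
d(v,x)\le r_j-R\ &\Longrightarrow\ C(v)\ge f_{j+1}-\delta,\label{eq.next}\\
d(v,x)\le r_j+L/2\ &\Longrightarrow\ C(v)\ge f_j-\delta.\label{eq.flat}
\end{align}
Here \eqref{eq.flat} follows from \eqref{eq.next} for $j-1$, and is trivial for $j=0$.

Identify a set $S$ of coordinates with its characteristic string. Let $e(v,S)$ be the number of coordinates in $S$ at which $v$ differs from $x$. Thus
\begin{equation}\label{eq.flip}
d(v\oplus S,x)=d(v,x)+|S|-2e(v,S).
\end{equation}
The first claim says that the errors of $y_j$ are spread evenly over every simple set.

\begin{claim}\label{cl.even}\rm
If $C(S\mid y_j)\le10\delta$, then
\begin{align}
\bigl|e(y_j,S)-p_j|S|\bigr|&\le0.01L,\label{eq.even}\\
e(y_j,S)&\le|S|/10+40\delta.\label{eq.sparse}
\end{align}
\end{claim}

\begin{pf}
Let $s$ be an integer with $40\delta\le s\le R_{j+1}/8$, and put $q=p_j+3\delta/s<0.1$. We show that
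\begin{equation}\label{eq.onesided}
e(y_j,S)\le s+q|S|.
\end{equation}
Suppose that $e=e(y_j,S)$ is larger. In $\{0,1\}^S$, cover the ball of radius $e$ around the restriction of $y_j$ by balls of radius $e-s$. Since $(e-s)/|S|>q$, \eqref{eq.volume} and concavity show that $n^{O(1)}2^{s\lambda(q)}$ balls suffice. Replace $y_j$ on $S$ by the center of a ball that contains the restriction of $x$. The resulting string $v$ has $d(v,x)\le r_j-s$ and
\[
C(v)\le f_j+11\delta+s\lambda(q)+O(\log n).
\]
By \eqref{eq.slope}, $s(\lambda(p_j)-\lambda(q))\le12\delta+O(\log n)$. But $\lambda'\le-5$ makes the left-hand side at least $15\delta$. This proves \eqref{eq.onesided}, and the same argument applies to the complement $\bar S$.

Taking $s=40\delta$ gives \eqref{eq.sparse}. Taking $s=\lfloor R_{j+1}/8\rfloor\ge Kk\delta/9$ gives
\[
e(y_j,S)-p_j|S|\le R+27n/(Kk)\le0.005L
\]
for large $K$, and likewise for $\bar S$. Since $e(y_j,S)+e(y_j,\bar S)\ge p_jn-\delta$, we obtain \eqref{eq.even}.
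\end{pf}

By \eqref{eq.flip} and \eqref{eq.even}, every $v$ with $C(v\mid y_j)\le9\delta$ satisfies
\begin{equation}\label{eq.markov}
\bigl|d(v,x)-d(y_j,x)-(1-2p_j)\,d(v,y_j)\bigr|\le0.02L.
\end{equation}
The second claim says that a later center which knows one corner also knows every good continuation to the next corner. This is where the growth of the $R_j$ is used.

\begin{claim}\label{cl.step}\rm
Let $1\le i\le j\le k$, $w=y_{i-1}$ and $z=y_j$, and assume that $C(w\mid z)\le3\delta$. If
\[
C(v)\le f_i+\delta,\qquad d(v,w)\le1.2L,\qquad d(v,x)\le r_i+0.04L,
\]
then $C(v\mid z)\le9\delta$.
\end{claim}

\begin{pf}
First apply Lemma~\ref{lem.simplest}, with empty condition, to the ball of radius $1.2L$ around $v$, which contains $w$. Its simplest element $w^*$ is within $r_i+1.24L\le r_{i-1}+L/2$ of $x$. So $C(w^*)\ge f_{i-1}-\delta$ by \eqref{eq.flat}. The lemma and symmetry of information give
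\begin{equation}\label{eq.incr}
C(v\mid w)=C(v)-\bigl(C(w)-C(w\mid v)\bigr)+O(\log n)\le C(v)-C(w^*)+O(\log n)\le R_i+3\delta.
\end{equation}

Next we show that $z$ mostly agrees with $v$ on $S=v\oplus w$. Put
\[
G=d(w,x)-d(v,x)=|S|-2e(v,S)\ge0.95L.
\]
Let $S'$ be the part of $S$ on which $z$ differs from $v$, and put $z'=z\oplus S'$. This string is computable from $z,w,v$. By \eqref{eq.incr} and $R_{j+1}\ge R_i+K\delta$,
\[
C(z')\le f_j+R_i+7\delta+O(\log n)<f_{j+1}-\delta.
\]
Hence \eqref{eq.next} gives
\[
R>d(z,x)-d(z',x)=|S'|-2e(v,S')\ge|S'|-|S|+G.
\]
It follows that
\[
d(w,z)-d(v,z)=|S|-2|S'|\ge2G-|S|-2R\ge0.6L.
\]

Thus $v$ belongs to
\[
\V(w,z)=\{v'\in\cube:d(v',w)\le1.2L,\ d(v',z)\le d(w,z)-0.6L\}.
\]
Let $v^*$ be the element of this set given by Lemma~\ref{lem.simplest} with condition $w$, and put $S^*=v^*\oplus w$. Then $C(S^*\mid z)\le4\delta$, so $e(z,S^*)\le0.022L$ by \eqref{eq.even}. Therefore
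\[
d(w,x)-d(v^*,x)\ge d(w,z)-d(v^*,z)-2e(z,S^*)\ge L/2.
\]
So $d(v^*,x)\le r_i+L/2$, and \eqref{eq.flat} gives $C(v^*)\ge f_i-\delta$. Consequently $C(v^*\mid w)\ge R_i-2\delta-O(\log n)$. The lemma and \eqref{eq.incr} now yield $C(v\mid w,z)\le5\delta+O(\log n)$, and so $C(v\mid z)\le9\delta$.
\end{pf}

Claim~\ref{cl.step} turns $3\delta$ into $9\delta$. To iterate it, we must recover the original constant after each use.

\begin{claim}\label{cl.chain}\rm
$C(y_i\mid y_j)\le3\delta$ for $0\le i\le j\le k$, and $d(y_{j-1},y_j)\le1.1L$ for $1\le j\le k$.
\end{claim}

\begin{pf}
Use induction on $j$, and for fixed $j$ on $i$. The cases $i=0$ and $i=j$ are trivial. For $0<i<j$, the induction hypotheses allow us to apply Claim~\ref{cl.step} to $v=y_i$. So $C(y_i\mid y_j)\le9\delta$.

Apply Lemma~\ref{lem.simplest}, with empty condition, to the ball of radius $d(y_i,y_j)$ around $y_j$. Its simplest element $v^*$ has $C(v^*\mid y_j)=O(\log n)$. Using \eqref{eq.markov} for both $v^*$ and $y_i$, we get $d(v^*,x)\le r_i+0.04L$. By \eqref{eq.flat}, $C(v^*)\ge f_i-\delta$. The lemma gives
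\[
C(y_i\mid y_j)\le C(y_i)-C(v^*)+O(\log n)\le3\delta.
\]
Finally, \eqref{eq.markov} for $v=y_{j-1}$ gives $0.98\,d(y_{j-1},y_j)\le L+\delta+0.02L$.
\end{pf}

Write $y=y_k$. Describing the $y_j$ separately from $y$ could cost $3k\delta$ bits. The next claim obtains approximations to all of them for $5\delta$ bits in total.

\begin{claim}\label{cl.decode}\rm
There are strings $v_0,\dots,v_k$ such that $C(v_0,\dots,v_k\mid y)\le5\delta$, $d(v_j,y_j)\le300\delta$ for $j\ge0$, and $d(v_{j-1},v_j)\le1.15L$ for $j\ge1$.
\end{claim}

\begin{pf}
Let $t$ be the least number such that every $y_j$ is printed within $t$ steps by some program of length at most $f_j+\delta$. It can be computed from $n$, $j$ and $y_j$ for one suitable $j$. So $C(t\mid y)\le3\delta+O(\log n)$ by Claim~\ref{cl.chain}.

Put $v_0=y_0$. The \emph{candidates} for $v_j$ are the $n$-bit strings within distance $1.15L$ of $v_{j-1}$ that are printed within $t$ steps by programs of length at most $f_j+\delta$. Let $v_j$ be the candidate closest to $y$, with ties broken lexicographically. This procedure uses only $y$, $t$ and $y_0$, which gives the complexity bound, both for the whole sequence and for each $v_j$ that it produces.

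Assume inductively that $d(v_{j-1},y_{j-1})\le300\delta$. Then $y_j$ is a candidate. So $v_j$ exists, $d(v_j,y)\le d(y_j,y)$, and $d(v_j,y_{j-1})\le1.2L$. Applying \eqref{eq.markov} at $y$ to $v_j$ and $y_j$ gives $d(v_j,x)\le r_j+0.04L$. By Claim~\ref{cl.step} with $i=j$, we have $C(v_j\mid y_j)\le9\delta$.

The set $S=v_j\oplus y_j$ therefore has complexity at most $10\delta$ given $y_j$, and also given $y$. Since $d(v_j,y)\le d(y_j,y)$, the strings $y$ and $y_j$ differ on at least half of $S$. At each such coordinate one of them differs from $x$. By \eqref{eq.sparse},
\[
|S|/2\le e(y,S)+e(y_j,S)\le|S|/5+80\delta.
\]
Hence $|S|\le300\delta$.
\end{pf}

\emph{The contradiction.} The string $x$ belongs to
\[
W=\{x'\in\cube:d(x',y)\le r_k,\ \ |d(v_j,x')-r_j|\le301\delta\text{ for all }j\}.
\]
The sets $S_j=v_{j-1}\oplus v_j$ have at most $1.15L$ elements each. Their union has at least $d(v_0,v_k)\ge kL-602\delta\ge0.9kL$ elements. So for at least $k/2$ indices $j$, the set $S_j$ has at least $L/2$ elements outside $S_1\cup\dots\cup S_{j-1}$.

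Obtain a random $x'$ from $y$ by flipping each bit independently with probability $p_k$. For such an index $j$, condition on the bits of $x'$ in $S_1\cup\dots\cup S_{j-1}$. Then $d(v_j,x')-d(v_{j-1},x')$ is a constant plus twice a sum of at least $L/2$ independent Bernoulli variables, each with parameter $p_k$ or $1-p_k$. At least $L/4$ of them share a parameter, so every value has probability $O(L^{-1/2})$, with an absolute constant.

Membership in $W$ requires this difference to lie within $602\delta$ of $-L$. The conditional probability of that is $O(\delta/\sqrt L)=O(K^{-5/2})\le\frac12$. The requirements for smaller indices depend only on the bits on which we conditioned. Hence $\Pr[x'\in W]\le2^{-k/2}$.

Every element of $W$ has probability at least $2^{-nH(p_k)}$, so $\log|W|\le l_k-k/2+O(\log n)$. Describe $x$ by $y$, the strings $v_j$, and its index in $W$. This gives
\[
C(x)\le f_k+l_k+6\delta-K\delta/2+O(\log n).
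\]
But $C(x)\ge g_x(0)-O(1)\ge f_k+l_k-\delta$, a contradiction for large $K$. Therefore $\eps_n(\mathcal H)>\delta/2=\Omega(n^{1/3})$.
\end{pf}

\end{document}
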